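\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\F}{\mathcal{F}}

\title{Splitting of viscosity solutions by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jesus that a viscosity solution $u$ of two-sided Pucci inequalities is the sum of a solution $v$ with zero boundary values and a solution of the homogeneous inequalities. The function $v$ is obtained in one step, as the supremum of the functions $z$, nonpositive on the boundary, for which both $z$ and $z-u$ are subsolutions. The proof uses no approximating equations and no comparison principle between viscosity solutions.
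\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded $C^2$ domain in $\R^d$, $d\geq1$, and $0<\lambda\leq\Lambda$ and $K\geq0$ are given constants. Let
\[
 \Mp(M)=\max_{\lambda I\leq A\leq\Lambda I}\operatorname{tr}(AM),
 \qquad
 \Mm(M)=\min_{\lambda I\leq A\leq\Lambda I}\operatorname{tr}(AM)
\]
be the Pucci operators on symmetric matrices, and put
\[
 P^+[z]=\Mp(D^2z)+K|Dz|,\qquad P^-[z]=\Mm(D^2z)-K|Dz|.
\]
For $f,g\in C(\overline\Omega)$ with $f\leq g$, we consider the class
\[
 S(f,g)=\left\{z\in C(\overline\Omega):\ P^+[z]\geq f\ \text{ and }\ P^-[z]\leq g\ \text{ in }\Omega\right\},
\]
where the inequalities are meant in the viscosity sense. Two cases have their own names: $S^*_L(\Omega)=S(-L,L)$ for a constant $L\geq0$, and, when $K=0$, $S_f(\Omega)=S(f,f)$.

In their work on boundary regularity, Silvestre and Sirakov \cite[Section~1.1]{SS} asked whether a function in $S^*_L(\Omega)$ or $S_f(\Omega)$ can be split, like a solution of a linear equation, into one part carrying the right-hand side and another carrying the boundary values. Jesus \cite[Theorems~1.1 and~1.2]{J} recently proved that it can. His two theorems are the cases $(f,g)=(-L,L)$ and $f=g$, $K=0$ of the following statement.

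\begin{theorem}\label{t:splitting}
Let $\Omega\subset\R^d$ be a bounded $C^2$ domain, $0<\lambda\leq\Lambda$, $K\geq0$, and let $f,g\in C(\overline\Omega)$ satisfy $f\leq g$. Every $u\in S(f,g)$ can be written as
\[
 u=v+w,\qquad v\in S(f,g),\qquad v=0\ \text{on }\p\Omega,\qquad w\in S(0,0),
\]
with the same constants $\lambda$, $\Lambda$ and $K$.
\end{theorem}

The difficulty is that $u$ comes with no equation that $v$ could be asked to solve. In \cite{J}, $u$ is approximated by solutions of penalized equations. Each approximation is split by solving a second Dirichlet problem, and one passes to the limit. This requires a comparison principle (proved with the theorem of sums), an existence theorem, a lemma on differences of solutions, compactness from the Harnack inequality, and a proof that the approximations converge to $u$.

We work with the inequalities directly. The theorem asks for a function $v\in C(\overline\Omega)$ that vanishes on $\p\Omega$ and satisfies
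\begin{align}
 P^+[v]&\geq f, & P^+[v-u]&\geq0,\label{e:sub}\\
 P^-[v]&\leq g, & P^-[v-u]&\leq0.\label{e:super}
\end{align}
The pair \eqref{e:sub} is preserved by taking maxima, so we let $v$ be the supremum of its continuous solutions that are nonpositive on $\p\Omega$. The main observation, Lemma~\ref{l:admissible}, is that a test function violating \emph{either} inequality in \eqref{e:super} yields a local solution of \emph{both} inequalities in \eqref{e:sub}. Perron's bump construction then gives \eqref{e:super}.

Perron's method for viscosity solutions is due to Ishii \cite{I}. The idea of taking the supremum over continuous subsolutions, and deducing its continuity from the weak Harnack inequality instead of a comparison principle, comes from Koike \cite{K1,K2}; see also Mou \cite[Sections~3 and~4]{M} for nonlocal equations. Lemma~\ref{l:continuity} is a qualitative form of their argument, and we prove it in full. The boundary barrier is the classical one, also used in \cite{J}. What is new here is the choice of the Perron family, together with Lemma~\ref{l:admissible}. The only estimate we quote is the weak Harnack inequality, which is one half of the Harnack inequality used in \cite{J}.

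\section{Preliminaries}

\begin{definition}
Let $D\subset\R^d$ be open and $h\in C(D)$. An upper semicontinuous function $z$ satisfies $P^+[z]\geq h$ in $D$ if $P^+[\xi](x)\geq h(x)$ for every $x\in D$ and every $C^2$ function $\xi$ touching $z$ from above at $x$. A lower semicontinuous function $z$ satisfies $P^-[z]\leq h$ if $P^+[-z]\geq-h$, that is, if $P^-[\xi](x)\leq h(x)$ whenever $\xi$ touches $z$ from below at $x$.
\end{definition}

The inequality $P^+[z]\geq h$ is a local property. For $z\in C^2$ it has its pointwise meaning, and it is preserved by finite maxima and by uniform limits; see \cite[Chapter~2]{CC} or \cite{CIL}. Moreover,
\begin{equation}\label{e:add}
 P^+[z]\geq h,\quad \phi\in C^2(D)\qquad\Longrightarrow\qquad P^+[z+\phi]\geq h+P^-[\phi].
\end{equation}
Indeed, if $\xi$ touches $z+\phi$ from above at $x$, then $\xi-\phi$ touches $z$ from above there. Since $P^+$ is subadditive, $h\leq P^+[\xi-\phi]\leq P^+[\xi]-P^-[\phi]$ at $x$.

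We use the weak Harnack inequality of Krylov--Safonov and Caffarelli (see \cite[Chapter~4]{CC}) in the following form, which allows semicontinuous functions and a gradient term.

\begin{theorem}[{\cite[Theorem~5.1]{IS}}]\label{t:harnack}
There are $C_0,\varepsilon_0>0$, depending only on $d,\lambda,\Lambda$, with the following property. If $U:B_2\to[0,\infty)$ is lower semicontinuous, $\Mm(D^2U)-\Lambda|DU|\leq1$ in $B_2$, and $\inf_{B_1}U\leq1$, then $|\{U>t\}\cap B_1|\leq C_0t^{-\varepsilon_0}$ for all $t>0$.
\end{theorem}

Fix $C>0$ with $C_0C^{-\varepsilon_0}<|B_1|/2$. Suppose that $N>0$, $Kr\leq\Lambda$, and that $U\geq0$ is lower semicontinuous with $P^-[U]\leq N$ in $B_{2r}=B_{2r}(x_0)$. Applying the theorem to $U(x_0+rx)/(\inf_{B_r}U+Nr^2)$, we find that
\begin{equation}\label{e:half}
 U\leq C\Big(\inf_{B_r}U+Nr^2\Big)\quad\text{on a subset of $B_r$ of measure greater than }|B_r|/2.
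\end{equation}

\begin{lemma}\label{l:continuity}
Let $N>0$, and let $\F$ be a nonempty family of continuous functions $z$ with $P^+[z]\geq-N$ in $\Omega$. If the lower semicontinuous function $v=\sup_{z\in\F}z$ is bounded and satisfies $P^-[v]\leq N$ in $\Omega$, then $v$ is continuous in $\Omega$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$. For small $r$, let $m_r$ and $M_r$ be the infimum and the supremum of $v$ on $B_r=B_r(x_0)$, and put $\omega(r)=M_r-m_r$. Given $z\in\F$, we may apply \eqref{e:half} to both $v-m_{2r}$ and $M_{2r}-z$. The two resulting subsets of $B_r$ have a common point $y$. As $z(y)\leq v(y)$,
\[
 \omega(2r)\leq\big(v(y)-m_{2r}\big)+\big(M_{2r}-z(y)\big)
 \leq C\Big(m_r-m_{2r}+M_{2r}-\sup_{B_r}z+2Nr^2\Big).
\]
We can choose $z$ with $\sup_{B_r}z$ arbitrarily close to $M_r$, so
\[
 \omega(2r)\leq C\big(\omega(2r)-\omega(r)+2Nr^2\big).
\]
Since $\omega$ is bounded and monotone, the right-hand side tends to $0$ as $r\to0$. Hence $v$ is continuous at $x_0$.
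\end{proof}

\section{Construction by Perron's method}

Fix $u\in S(f,g)$ and a constant $N$ with $|f|,|g|<N$ on $\overline\Omega$. We call a continuous function $z$ \emph{admissible} in an open set $D\subset\Omega$ if
\[
 P^+[z]\geq f\quad\text{and}\quad P^+[z-u]\geq0\quad\text{in }D.
\]
The maximum of two admissible functions is admissible. The next lemma is the only place where the inequalities satisfied by $u$ are used.

\begin{lemma}\label{l:admissible}
Let $D\subset\Omega$ be open and $\phi\in C^2(D)$.
\begin{enumerate}
\item[(i)] If $P^-[\phi]\geq g$ in $D$, then $\phi$ is admissible in $D$.
\item[(ii)] If $P^-[\phi]\geq0$ in $D$, then $u+\phi$ is admissible in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $P^+[\phi]\geq P^-[\phi]\geq g\geq f$. Since $P^+[-u]\geq-g$, \eqref{e:add} also gives $P^+[\phi-u]\geq-g+P^-[\phi]\geq0$. In case (ii), \eqref{e:add} gives $P^+[u+\phi]\geq f+P^-[\phi]\geq f$, and $P^+[\phi]\geq P^-[\phi]\geq0$.
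\end{proof}

Now define
\[
 \F=\left\{z\in C(\overline\Omega):\ z\text{ is admissible in }\Omega,\ z\leq0\text{ on }\p\Omega\right\},
 \qquad v=\sup_{z\in\F}z.
\]

\begin{lemma}\label{l:boundary}
The family $\F$ is nonempty and $v$ is bounded. At each $x_0\in\p\Omega$, the function $v$ is continuous and $v(x_0)=0$.
\end{lemma}

\begin{proof}
Take a ball $B_R(y)$ disjoint from $\Omega$ with $x_0\in\p B_R(y)$. Write $\rho=|x-y|$ and $q=a(R^{-k}-\rho^{-k})$, where $a,k>0$. Then $q\geq0$ on $\overline\Omega$, $q(x_0)=0$, and
\[
 P^+[q]=ak\rho^{-k-2}\big(\Lambda(d-1)-\lambda(k+1)+K\rho\big).
\]
Choosing first $k$ and then $a$ large, we get $P^+[q]\leq-N$ in $\Omega$. Thus $P^-[-q]\geq N>g$, and $-q\in\F$ by Lemma~\ref{l:admissible}(i). If $z\in\F$ and $z-q$ had a positive maximum over $\overline\Omega$, it would be attained in $\Omega$, and at that point $f\leq P^+[q]\leq-N$, which is false. Therefore $-q\leq v\leq q$ on $\overline\Omega$, and the lemma follows.
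\end{proof}

As a supremum of continuous functions, $v$ is lower semicontinuous. Also, for every compact set $E\subset\overline\Omega$ and every $\zeta\in C(E)$,
\begin{equation}\label{e:cover}
 \zeta<v\ \text{ on }E\qquad\Longrightarrow\qquad \zeta<z\ \text{ on $E$ for some }z\in\F.
\end{equation}
To see this, cover $E$ by finitely many of the relatively open sets $\{z>\zeta\}$, $z\in\F$, and take the maximum of the corresponding functions.

\begin{lemma}\label{l:super}
We have $P^-[v]\leq g$ and $P^-[v-u]\leq0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $(u_0,g_0)$ be either $(0,g)$ or $(u,0)$; we must show that $P^-[v-u_0]\leq g_0$. Suppose instead that $\phi\in C^2$ touches $v-u_0$ from below at $x_0\in\Omega$ and that $P^-[\phi](x_0)>g_0(x_0)$. Put
\[
 \psi=\phi+\delta\big(r^2-2|x-x_0|^2\big).
\]
For small $\delta,r>0$, the ball $B=B_r(x_0)$ has closure in $\Omega$, and $\phi\leq v-u_0$ and $P^-[\psi]\geq g_0$ on $\overline B$. By Lemma~\ref{l:admissible}, $\zeta=u_0+\psi$ is admissible in $B$. Furthermore,
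\[
 \zeta\leq v-\delta r^2\ \text{ on }\p B,\qquad \zeta(x_0)=v(x_0)+\delta r^2.
\]
By \eqref{e:cover}, some $z\in\F$ satisfies $z>\zeta$ on $\p B$. The function equal to $\max\{z,\zeta\}$ in $B$ and to $z$ on $\overline\Omega\setminus B$ agrees with $z$ near $\p B$, so it belongs to $\F$. Its value at $x_0$ exceeds $v(x_0)$, contrary to the definition of $v$.
\end{proof}

\section{Proof of the splitting}

\begin{proof}[Proof of Theorem~\ref{t:splitting}]
Let $v$ be the function constructed in the previous section. It satisfies \eqref{e:super} by Lemma~\ref{l:super}. In particular $P^-[v]\leq N$, while $P^+[z]\geq-N$ for every $z\in\F$. Lemmas~\ref{l:continuity} and~\ref{l:boundary} therefore show that $v\in C(\overline\Omega)$ and $v=0$ on $\p\Omega$.

Since $v$ is continuous, we may apply \eqref{e:cover} with $E=\overline\Omega$ and $\zeta=v-1/j$. This gives $z_j\in\F$ with $v-1/j<z_j\leq v$. Thus $v$ is a uniform limit of admissible functions, and so it satisfies \eqref{e:sub}. Together, \eqref{e:sub} and \eqref{e:super} say that $v\in S(f,g)$ and $w=u-v\in S(0,0)$.
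\end{proof}

\begin{thebibliography}{CIL92}

\bibitem[CC95]{CC}
L.~A. Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ., vol.~43, American Mathematical Society, Providence, RI, 1995.

\bibitem[CIL92]{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem[IS16]{IS}
C.~Imbert and L.~Silvestre, \emph{Estimates on elliptic equations that hold only where the gradient is large}, J. Eur. Math. Soc. \textbf{18} (2016), 1321--1338; arXiv:1306.2429.

\bibitem[Ish87]{I}
H.~Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. \textbf{55} (1987), 369--384.

\bibitem[Jes26]{J}
D.~Jesus, \emph{Splitting of viscosity solutions}, preprint, 2026, arXiv:2611.04882.

\bibitem[Koi05a]{K1}
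S.~Koike, \emph{Perron's method for $L^p$-viscosity solutions}, Saitama Math. J. \textbf{23} (2005), 9--28.

\bibitem[Koi05b]{K2}
S.~Koike, \emph{Perron's method -- revisited}, RIMS K\^oky\^uroku \textbf{1428} (2005).

\bibitem[Mou17]{M}
C.~Mou, \emph{Perron's method for nonlocal fully nonlinear equations}, Anal. PDE \textbf{10} (2017), 1227--1254; arXiv:1610.03426.

\bibitem[SS14]{SS}
L.~Silvestre and B.~Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{39} (2014), 1694--1717; arXiv:1306.6672.

\end{thebibliography}

\end{document}
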